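\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gv}{{\check G}}
\newcommand{\Tv}{{\check T}}
\newcommand{\Bv}{{\check B}}
\newcommand{\Uv}{{\check U}}
\newcommand{\Lv}{{\check L}}
\newcommand{\Pv}{{\check P}}
\newcommand{\rhov}{{\check\rho}}
\newcommand{\la}{\lambda}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Perv}{\mathsf{P}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
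\newcommand{\cS}{\mathcal{S}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\For}{\mathrm{For}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\Weil}{\mathrm{Weil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\DGC}[1]{\mathsf{DGCoh}^{#1}_{\mathrm{free}}(\cN_{#1})}
\newcommand{\DCoh}[1]{\cD^{\mathrm{b}}_{\mathrm{free}}\mathsf{Coh}^{#1\times\Gm}(\cN_{#1})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Affine Grassmannians and the dual nilpotent cone]{Affine Grassmannians, the dual nilpotent cone and restriction to Levi subgroups: a short proof}
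\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Riche described the derived category of spherically constructible sheaves on an affine Grassmannian, and its mixed version, by means of the dual nilpotent cone. They showed that the mixed equivalence turns hyperbolic localization into restriction to a Levi subgroup. We give a short proof of these results, based on one Chern class, a dimension count, and a truncation of complexes of morphisms over a finite field. The same argument proves the compatibility with hyperbolic localization in the non-mixed case, which they left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $\Gv$ be a connected reductive group over $\C$, with Langlands dual $G$, and let $\cD_G$ be the derived category of sheaves on
\[
\Gr_\Gv=\Gv(\C((x)))/\Gv(\C[[x]])
\]
which are constructible along the $\Gv(\C[[x]])$-orbits. The Satake equivalence $\cS_G$ identifies $\Rep(G)$ with the perverse heart of $\cD_G$. It turns restriction to a Levi subgroup $L\subset G$ into a hyperbolic localization functor $\fR^G_L$.

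Achar and Riche \cite{ar} extended this picture beyond the heart. They described $\cD_G$ and its mixed version by equivalences
\begin{equation}\label{eqn:intro-equiv}
F_G:\cD_G\simto\DGC{G},\qquad F_G^\mix:\cD_G^\mix\simto\DCoh{G},
\end{equation}
where $\cN_G$ is the nilpotent cone of $G$. Their main result is an isomorphism
\begin{equation}\label{eqn:intro-mix}
(i^G_L)^*_\mix\circ F_G^\mix\ \cong\ F_L^\mix\circ\fR^{G,\mix}_L,
\end{equation}
where $i^G_L$ is the inclusion of $\cN_L$ in $\cN_G$. They also expected an isomorphism
\begin{equation}\label{eqn:intro-nonmix}
(i^G_L)^*\circ F_G\ \cong\ F_L\circ\fR^G_L,
\end{equation}
but did not prove it \cite[Remark 2.8]{ar}. Here we obtain \eqref{eqn:intro-equiv}, \eqref{eqn:intro-mix} and \eqref{eqn:intro-nonmix} from a single argument in two steps.

\subsection{}

The first step is to compute the morphisms between the objects $\cS_G(V)[n]$, and the effect of $\fR^G_L$ on them. The morphisms were determined by Ginzburg \cite{g2}. His proof, on which \cite{abg} and \cite{ar} rely, combines a full faithfulness theorem for global cohomology \cite{g1} with a computation of the ring $H^\bullet(\Gr_\Gv)$. The equivariant theory in \cite{bf,g3} follows the same pattern. The effect of $\fR^G_L$ is found in \cite{ar} through a geometric realization of the Brylinski--Kostant filtration, whose proof uses equivariant localization and $q$-analogues of weight multiplicities.

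We need none of these results. As Ginzburg observed, the Chern class of the determinant line bundle acts on cohomology by a regular nilpotent element. Starting from this class, we write down a morphism of complexes for each equivariant polynomial map on $\cN_G$. An Euler characteristic shows that there are no other morphisms. This way of arguing is modelled on the work of Arkhipov and Bezrukavnikov \cite{ab} on affine flag varieties, where a monodromy operator takes the place of the Chern class.

A morphism is then determined by its matrix on cohomology, and $\fR^G_L$ simply extracts the diagonal blocks of this matrix. We conclude by a limit along a cocharacter, a device which also appears in \cite[\S 6.4]{ar}. For earlier work on the Chern class and the weight decomposition, see \cite{va,yz}.

\subsection{}

The second step is to pass from these morphisms to triangulated categories and functors. In \cite{ar} this involves projective pro-objects for the Iwahori stratification, a Frobenius-finite subalgebra of a dg-algebra, and the Orlov categories of \cite{ar2}.

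We replace all this by one construction. For suitable perverse sheaves $M,N$ over $\F_p$, consider the complex
\[
\bigoplus_{n\in\Z}\ \tau_{\le n}\,R\Hom_{\F_p}\bigl(M,N(\tfrac n2)\bigr).
\]
It maps quasi-isomorphically both to $R\Hom_{\overline{\F}_p}(M,N)$ and to the cohomology of the latter. These maps respect composition, and they respect sheaf operations defined over $\F_p$. So the equivalences and all their compatibilities are obtained together. The one foundational ingredient not present in \cite{ar} is the dg-enhancement of $\ell$-adic sheaf operations; what we use about it is stated in \S\ref{ss:reminder-dg}.

The principle that purity implies formality goes back to Deligne \cite{de}, and truncation along the diagonal is used in \cite[\S 9.5]{abg}; see also \cite[\S 6.5]{bf}. The vanishing over $\F_p$ that we rely on was exploited by Rider \cite{ri}. Functorial forms of the principle can be found in \cite{hl,eh}. Our variant needs no action of Frobenius on complexes, and no decomposition of complexes into eigenspaces. Related results on $!$-restriction in the equivariant setting are proved in \cite{ma,g3}.

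\subsection{Contents of the paper}

Section \ref{sect:statements} fixes the setting and states the theorems. Section \ref{sect:morphisms} carries out the first step. Section \ref{sect:formality} contains the truncation argument, and Section \ref{sect:proofs} applies it.

\subsection{Conventions}

Objects of our categories of sheaves have finite-dimensional support. We write $\Hom^n(M,N)$ for $\Hom(M,N[n])$, and $H^\bullet$ for global cohomology. We fix distinct primes $p$ and $\ell$, an isomorphism $\Qlb\cong\C$ and a square root $p^{1/2}$, and we put $\F=\overline{\F}_p$. The Tate twist $(-\frac n2)$ is written $\lan n\ran$, so that the geometric Frobenius $\Fr$ acts on $\Qlb\lan1\ran$ by $p^{1/2}$. We trivialize $\Qlb\lan1\ran$ over $\F$. For graded modules, $(M\lan n\ran)_j=M_{j-n}$.

\section{Notation and statement of the main results}
\label{sect:statements}

\subsection{Reminder on the Satake equivalence}
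\label{ss:satake}

Our references are \cite{mv,br}. Choose a maximal torus and a Borel subgroup $\Tv\subset\Bv=\Tv\Uv$ of $\Gv$. Let $T\subset G$ be the dual torus, $\fg$ the Lie algebra of $G$, and $2\rhov_G$ the sum of the positive coroots of $G$. A weight $\la$ of $T$ gives a point $x^\la\in\Gr_\Gv$. Its orbits under $\Gv(\C[[x]])$ and $\Uv(\C((x)))$ are denoted $\Gr^\la$ and $\fS_\la$.

The perverse sheaves in $\cD_G$ form a tensor category under convolution, which acts on $\cD_G$ on the right. The functor $\cS_G$ is a tensor equivalence from $\Rep(G)$ to this category, and $H^\bullet(\cS_G(V))=V$, graded by $2\rhov_G$. The simple objects $\IC_\la=\cS_G(V_\la)$, for $\la$ dominant, generate $\cD_G$. Their stalks at $x^0$ lie in even degrees \cite{lu}.

Let $M=\cS_G(V)$. The closure of $\fS_\la$ is $\bigcup_{\mu\le\la}\fS_\mu$, and $H^\bullet_c(\fS_\la,M)$ lies in degree $\lan\la,2\rhov_G\ran$ \cite[\S 3]{mv}. Let $Y$ be a locally closed union of orbits $\fS_\la$, and filter it according to the value of $\lan\la,2\rhov_G\ran$. This number has constant parity on each component of $\Gr_\Gv$, so the connecting maps vanish. Since distinct layers contribute to distinct degrees, we get a canonical isomorphism
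\begin{equation}\label{eqn:weights}
H^\bullet_c(Y,M)\ \cong\ \bigoplus_{\fS_\la\subset Y}H^\bullet_c(\fS_\la,M).
\end{equation}
Under it, restriction to a closed union of orbits is the evident projection, and extension from an open one is the evident inclusion. For $Y=\Gr_\Gv$ it is the decomposition of $V$ into weight spaces.

\subsection{Equivalence}

Regard $\C[\cN_G]$ as a $G$-equivariant dg-algebra with zero differential and with linear functions in degree $2$. In the derived category of its equivariant dg-modules, the objects $V\otimes\C[\cN_G]$ with $V\in\Rep(G)$ generate a triangulated subcategory $\DGC{G}$. The following is \cite[Theorem 2.1]{ar}.

\begin{thm}\label{thm:equivalence}
There is a triangulated equivalence $F_G:\cD_G\simto\DGC{G}$, with isomorphisms
\[
F_G(M\star\cS_G(V))\ \cong\ F_G(M)\otimes V
\]
natural in $M\in\cD_G$ and $V\in\Rep(G)$.
\end{thm}

\subsection{Equivalence: mixed version}

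The affine Grassmannian is defined over $\Z$. As in the setting of \cite{ar}, we identify $\cD_G$ with its $\ell$-adic counterpart over $\F$ by specialization \cite[\S 6.1]{bbd}. This identification respects cohomology, convolution and hyperbolic localization. Indeed, these operations commute with base change, and over $\Z$ they preserve the complexes built from Tate twists of constant sheaves on orbits \cite[\S\S 4--5]{chs}.

Let $\IC^\mix_\la$ be the intersection complex of $\Gr^\la$ over $\F_p$, twisted to have weight $0$. The objects $\IC^\mix_\la\lan n\ran$ generate a triangulated subcategory $\cD^\Weil_G$ of the constructible derived category over $\F_p$. Let $\varkappa:\cD^\Weil_G\to\cD_G$ be extension of scalars. By \cite[(5.1.2.5)]{bbd} there are exact sequences
\begin{equation}\label{eqn:ses}
0\to\Hom^{i-1}(\varkappa M,\varkappa N)_\Fr\to\Hom^i(M,N)\to\Hom^i(\varkappa M,\varkappa N)^\Fr\to0.
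\end{equation}

Let $\Perv^\mix$ be the category of mixed perverse sheaves on $\Gr_{\Gv,\F_p}$ whose associated graded for the weight filtration is a direct sum of twists of intersection complexes of Iwahori orbits. By definition, $\cD^\mix_G$ is the triangulated subcategory of $\cD^{\mathrm b}\Perv^\mix$ generated by the $\IC^\mix_\la\lan n\ran$. Realization gives a functor $\iota:\cD^\mix_G\to\cD^\Weil_G$, and one puts $\For=\varkappa\circ\iota$. The name ``mixed version'' refers to the isomorphisms
\begin{equation}\label{eqn:grading}
\bigoplus_{n\in\Z}\Hom_{\cD^\mix_G}(M,N\lan n\ran)\ \simto\ \Hom_{\cD_G}(\For M,\For N)
\end{equation}
given by \cite[Corollary 3.3.2 and Theorem 4.4.4]{bgs}.

On the dual side, the grading of $\C[\cN_G]$ defines an action of $\Gm$ on $\cN_G$. The objects $V\otimes\cO_{\cN_G}\lan n\ran$ generate a triangulated subcategory $\DCoh{G}$ of the derived category of $G\times\Gm$-equivariant coherent sheaves. Taking total degrees turns a complex of graded modules into a dg-module. This defines a functor $\For$ from this subcategory to $\DGC{G}$. The following is \cite[Theorem 2.4]{ar}.

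\begin{thm}\label{thm:mix}
There is a triangulated equivalence
\[
F^\mix_G:\cD^\mix_G\simto\DCoh{G}
\]
such that $\For\circ F_G^\mix\cong F_G\circ\For$ and $F_G^\mix\circ\lan n\ran\cong\lan n\ran[n]\circ F^\mix_G$.
\end{thm}

\subsection{Hyperbolic localization and restriction to a Levi subgroup}
\label{ss:hl}

Let $\Pv\supset\Bv$ be a parabolic subgroup with Levi factor $\Lv\supset\Tv$, and let $L\subset G$ be the dual Levi subgroup. It is the centralizer of the dominant cocharacter $\gamma=2\rhov_G-2\rhov_L$. Consider the maps
\[
\Gr_\Gv\xleftarrow{\ i\ }\Gr_\Pv\xrightarrow{\ q\ }\Gr_\Lv .
\]
Let $\Gr_{\Lv,n}$ be the union of the components of $\Gr_\Lv$ which contain a point $x^\la$ with $\lan\la,\gamma\ran=n$. The functor $\fR^G_L:\cD_G\to\cD_L$ is given by
\[
\fR^G_L(M)=\bigoplus_n\,(q_!i^*M)|_{\Gr_{\Lv,n}}[n].
\]
It preserves perverse sheaves. If $\fS^L_\la\subset\Gr_\Lv$ is the analogue of $\fS_\la$, then $q^{-1}(\fS^L_\la)=\fS_\la$. Hence base change and \eqref{eqn:weights} identify $H^\bullet(\fR^G_L\cS_G(V))$ with $V$. This identification is $L$-equivariant, and so gives
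\begin{equation}\label{eqn:classical}
\fR^G_L\cS_G(V)\ \cong\ \cS_L(V|_L).
\end{equation}
These facts belong to the classical theory; see \cite[\S\S 5.3.27--31]{bd} or \cite[\S 15]{br}.

Over $\F_p$, define $\fR^{G,\Weil}_L$ by the same formula, with $[n]\lan-n\ran$ in place of $[n]$. A \emph{mixed version} of $\fR^G_L$ is a triangulated functor $\fR^{G,\mix}_L:\cD^\mix_G\to\cD^\mix_L$ such that
\[
\iota\circ\fR^{G,\mix}_L\ \cong\ \fR^{G,\Weil}_L\circ\iota .
\]
This is the property by which that functor is introduced in \cite[\S 6.3]{ar}. Part (1) below therefore contains the main result of that paper, \cite[Theorem 2.7]{ar}.

\begin{thm}\label{thm:hl}
The equivalences of Theorems {\rm\ref{thm:equivalence}} and {\rm\ref{thm:mix}} can be chosen, for $G$ and all its standard Levi subgroups $L$ at once, so that the following hold.
\begin{enumerate}
\item A mixed version of $\fR^G_L$ exists, and every mixed version satisfies
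\[
(i^G_L)^*_\mix\circ F_G^\mix\ \cong\ F_L^\mix\circ\fR^{G,\mix}_L .
\]
\item We have $(i^G_L)^*\circ F_G\cong F_L\circ\fR^G_L$.
\end{enumerate}
Here $(i^G_L)^*_\mix$ and $(i^G_L)^*$ denote derived pull-back along $\cN_L\hookrightarrow\cN_G$.
\end{thm}

\section{Morphisms between shifted perverse sheaves}
\label{sect:morphisms}

In this section we work over $\C$.

\subsection{Reminder on fusion and the Chern class}
\label{ss:fusion}

We recall how the tensor structure on $H^\bullet$ is defined \cite[\S\S 5--6]{mv}. Let $\pi:\widetilde\Gr\to\bA^2$ be the ind-proper family whose fibre over $(x_1,x_2)$ classifies two $\Gv$-bundles $\cF_1,\cF_2$ on $\bA^1$, a trivialization of $\cF_1$ away from $x_1$, and an isomorphism $\cF_1\cong\cF_2$ away from $x_2$. The fibre over $(0,1)$ is $\Gr_\Gv\times\Gr_\Gv$. The fibre over $(0,0)$ is the convolution space, with its multiplication map $m$ to $\Gr_\Gv$.

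For perverse $M,N\in\cD_G$ one forms the complex
\[
K(M,N)=\mathrm{pr}^*M\otimes\widetilde N
\]
on $\widetilde\Gr$. Here $\mathrm{pr}:\widetilde\Gr\to\Gr_\Gv$ records the first modification, and $\widetilde N$ is obtained by placing $N$ on the second. The sheaves $R^k\pi_*K(M,N)$ are constant. Comparing their stalks at $(0,0)$ and $(0,1)$ gives the isomorphism
\begin{equation}\label{eqn:kunneth}
H^\bullet(M\star N)\ \cong\ H^\bullet(M)\otimes H^\bullet(N).
\end{equation}
A morphism $f:M\to M'[2n]$, with $M'$ perverse, induces a morphism $K(M,N)\to K(M',N)[2n]$. Hence
\begin{equation}\label{eqn:tensor}
H^\bullet(f\star\id_N)=H^\bullet(f)\otimes\id .
\end{equation}

Fix an embedding $\Gv\subset\mathrm{SL}_r$. The determinant line bundle on $\Gr_{\mathrm{SL}_r}$ restricts to an ample line bundle $\cL$ on $\Gr_\Gv$. Let $c_G$ be its first Chern class. It gives a natural morphism $M\to M[2]$ for $M\in\cD_G$. For a Levi subgroup we use the same embedding, so that $c_L=c_G|_{\Gr_\Lv}$. The next lemma is due to Ginzburg \cite{g2}; see also \cite{yz}.

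\begin{lem}\label{lem:e}
There is a regular nilpotent element $e_G\in\fg$ which acts on every $V=H^\bullet(\cS_G(V))$ as cup product with $c_G$.
\end{lem}

\begin{proof}
The determinant of $\cF_2$ relative to the trivial bundle is a line bundle on $\widetilde\Gr$. Its restrictions to our two fibres are $m^*\cL$ and $\cL\boxtimes\cL$. Hence \eqref{eqn:kunneth} takes $c_G$ to $c_G\otimes1+1\otimes c_G$. By Tannakian formalism, a natural endomorphism of the fibre functor with this property is given by an element $e_G\in\fg$.

Grade $\fg=H^\bullet(\cS_G(\fg))$ by $2\rhov_G$. Then $e_G$ has degree $2$, so it is nilpotent. By hard Lefschetz \cite[6.2.10]{bbd}, the map $\ad(e_G)^k:\fg_{-k}\to\fg_k$ is bijective for all $k\ge0$. Therefore $\dim\ker\ad(e_G)=\dim\fg_0+\dim\fg_1=\dim T$.
\end{proof}

\subsection{Computation of morphisms}

Let $\scA_G$ be the following graded category. Its objects are those of $\Rep(G)$. The space $\scA_G(V,W)$ consists of the $G$-equivariant polynomial maps $\cN_G\to\Hom_\C(V,W)$, with homogeneous maps of degree $n$ placed in degree $2n$. Composition is pointwise.

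We use two theorems of Kostant \cite{ko}: the regular nilpotent elements form a dense $G$-orbit in $\cN_G$, and
\begin{equation}\label{eqn:kostant}
\dim\scA_G(V,W)=\dim\Hom_T(V,W).
\end{equation}
By the first, evaluation at $e_G$ is injective on $\scA_G(V,W)$.

\begin{prop}\label{prop:ext}
There are isomorphisms of graded vector spaces
\[
\Phi_G:\Hom^\bullet(\cS_G(V),\cS_G(W))\ \simto\ \scA_G(V,W),
\]
compatible with composition, and characterized by $\Phi_G(f)(e_G)=H^\bullet(f)$. In particular, $f$ is determined by $H^\bullet(f)$.
\end{prop}

\begin{proof}
First we show that if $\phi\in\scA_G(V,W)$ has degree $2n$, then $\phi(e_G)=H^\bullet(f)$ for some $f$ of degree $2n$. Choose a faithful $G$-module $U$ and an equivariant projection of $U\otimes U^*=\mathrm{End}(U)$ onto $\fg$. Let $\varepsilon$ be the composition
\[
\cS_G(\C)\to\cS_G(U)\star\cS_G(U^*)\xrightarrow{c_G\star\id}\cS_G(U)\star\cS_G(U^*)[2]\to\cS_G(\fg)[2],
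\]
where the first arrow comes from $\id_U\in\mathrm{End}(U)$. By \eqref{eqn:tensor}, $H^\bullet(\varepsilon)$ sends $1$ to $e_G$. Composing $n$ morphisms of the form $\varepsilon\star\id$, we get a morphism
\[
\varepsilon_n:\cS_G(V)\to\cS_G(\fg^{\otimes n}\otimes V)[2n]
\]
which acts on cohomology by $v\mapsto e_G^{\otimes n}\otimes v$. The space of functions of degree $n$ on $\cN_G$ is a quotient of $(\fg^*)^{\otimes n}$, and $G$ is reductive. So there is a $G$-map $a:\fg^{\otimes n}\otimes V\to W$ with $\phi(y)v=a(y^{\otimes n}\otimes v)$ for all $y\in\cN_G$. Take $f=\cS_G(a)[2n]\circ\varepsilon_n$.

Next we count dimensions. Put $M=\cS_G(V\otimes W^*)$. Since $\Rep(G)$ is rigid,
\[
\Hom^\bullet(\cS_G(V),\cS_G(W))\ \cong\ \Hom^\bullet(M,\cS_G(\C)).
\]
The right side is dual to the cohomology of the stalk $M_{x^0}$. That cohomology lies in even degrees, so its dimension is the Euler characteristic $\chi(M_{x^0})$. The only $\Tv$-fixed point of $\fS_0$ is $x^0$, hence $\chi_c(\fS_0\cap\Gr^\mu)=0$ for dominant $\mu\ne0$. It follows that
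\begin{align*}
\chi(M_{x^0})&=\sum_{\mu\text{ dominant}}\chi_c(\fS_0\cap\Gr^\mu)\,\chi(M_{x^\mu})\\
&=\chi\bigl(H^\bullet_c(\fS_0,M)\bigr)=\dim(V\otimes W^*)^T.
\end{align*}
By \eqref{eqn:kostant}, the two spaces in the proposition have the same finite dimension $d$.

By the first paragraph, the image of $f\mapsto H^\bullet(f)$ contains the $d$-dimensional space $\{\phi(e_G):\phi\in\scA_G(V,W)\}$. So this map is injective, and its image is exactly that space. This defines the bijection $\Phi_G$. It preserves degrees by the first paragraph, and composition because $H^\bullet$ is a functor.
\end{proof}

\subsection{Action of the functors on morphisms}

\begin{prop}\label{prop:functors}
Let $f\in\Hom^\bullet(\cS_G(V),\cS_G(W))$.
\begin{enumerate}
\item For $U\in\Rep(G)$ we have $\Phi_G(f\star\id_{\cS_G(U)})=\Phi_G(f)\otimes\id_U$.
\item Under \eqref{eqn:classical} we have $\Phi_L(\fR^G_Lf)=\Phi_G(f)|_{\cN_L}$.
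\end{enumerate}
\end{prop}

\begin{proof}
For (1), evaluate at $e_G$ and use \eqref{eqn:tensor}.

For (2), let $Y_n$ and $Y_{\le n}$ be the unions of the $\fS_\la$ with $\lan\la,\gamma\ran=n$ and with $\lan\la,\gamma\ran\le n$. Then $Y_{\le n}$ is closed, $Y_n$ is open in it, and $i$ identifies $q^{-1}(\Gr_{\Lv,n})$ with $Y_n$. So we have maps, natural in $M\in\cD_G$,
\[
H^\bullet(M)\ \longrightarrow\ H^\bullet_c(Y_{\le n},M)\ \longleftarrow\ H^\bullet_c(Y_n,M)=H^{\bullet-n}(\Gr_{\Lv,n},\fR^G_LM).
\]
Let $V=\bigoplus V_n$ be the grading by $\gamma$. For $M=\cS_G(V)$, the isomorphisms \eqref{eqn:weights} turn these maps into the projection and the inclusion
\[
V\longrightarrow V_{\le n}\longleftarrow V_n .
\]
The identification of the last term with $V_n$ is the one used in \eqref{eqn:classical}, because the filtration of $Y_n$ is the preimage under $q$ of the filtration of $\Gr_{\Lv,n}$.

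Naturality with respect to $f$ now says that, for $v\in V_n$,
\[
H^\bullet(\fR^G_Lf)\,v\in W_n\qquad\text{and}\qquad H^\bullet(f)\,v-H^\bullet(\fR^G_Lf)\,v\in W_{>n}.
\]
In other words,
\begin{equation}\label{eqn:limit}
H^\bullet(\fR^G_Lf)=\lim_{t\to0}\ \gamma(t)\,H^\bullet(f)\,\gamma(t)^{-1}.
\end{equation}

Apply this first to $f=c_G$, with $V=W$ faithful. A central cocharacter of $\Lv$ contracts $\Gr_\Pv$ onto $\Gr_\Lv$, so a cohomology class on $\Gr_\Pv$ is determined by its restriction to $\Gr_\Lv$. Hence $i^*c_G=q^*c_L$, and the left side of \eqref{eqn:limit} is $e_L$ by the projection formula. Thus $e_L=\lim_{t\to0}\Ad_{\gamma(t)}e_G$.

For arbitrary $f$, put $\phi=\Phi_G(f)$. By \eqref{eqn:limit} and the equivariance of $\phi$,
\[
H^\bullet(\fR^G_Lf)=\lim_{t\to0}\phi(\Ad_{\gamma(t)}e_G)=\phi(e_L).
\]
So $\phi|_{\cN_L}$ has the property which characterizes $\Phi_L(\fR^G_Lf)$.
\end{proof}

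\section{Formality by truncation}
\label{sect:formality}

\subsection{Reminder on dg-categories}
\label{ss:reminder-dg}

For a dg-category $\scB$, let $\Tw(\scB)$ be the homotopy category of its pretriangulated hull \cite{bk,dr}. This is a triangulated category generated by the objects of $\scB$, and morphisms between their shifts are given by the cohomology of the complexes $\scB(M,N)$. It is functorial for dg-functors and for isomorphisms between them. If $\scB$ is pretriangulated, it is the homotopy category of $\scB$. A dg-functor which is a quasi-isomorphism on complexes of morphisms induces a fully faithful functor on $\Tw$.

Let $\mathsf{dgCat}_\infty$ be the $\infty$-category obtained from small dg-categories by inverting quasi-equivalences; equivalently, that of small $\C$-linear $\infty$-categories \cite{ha}. We need two general facts, both used only in \S\ref{ss:data}.
\begin{enumerate}
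\item[(E)] The constructible $\ell$-adic derived categories $\cD(X)$ are naturally objects of $\mathsf{dgCat}_\infty$. For $X$ over $\F_p$, the arrow $\cD(X)\to\cD(X_\F)$ is a module over the monoidal arrow $\cD(\F_p)\to\cD(\F)$. The functors $f^*$ and $f_!$, and tensor product with a fixed complex, are morphisms of such modules. See \cite{lz} and \cite[\S 2]{hl}.
\item[(R)] For a small category $I$, every functor $I\to\mathsf{dgCat}_\infty$ is equivalent to a strictly commutative $I$-diagram of dg-categories and dg-functors. This is \cite[Proposition 1.3.4.25]{lurie}, applied to the model structure of \cite{ta}.
\end{enumerate}

Suppose the complexes of morphisms of $\scB$ have an \emph{internal grading} $\scB(M,N)=\bigoplus_n\scB(M,N)_n$ by subcomplexes, compatible with composition. Let $\scB^\gr$ be the dg-category whose objects are the pairs $(M,a)$ with $a\in\Z$, and in which
\[
\scB^\gr\bigl((M,a),(N,b)\bigr)=\scB(M,N)_{a-b}.
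\]
It has an automorphism $\lan1\ran:(M,a)\mapsto(M,a+1)$ and a forgetful functor to $\scB$.

We view a graded category as a dg-category with zero differential and with internal degree equal to cohomological degree. For $\scA_G$ we then have
\begin{equation}\label{eqn:coherent}
\Tw(\scA_G)\cong\DGC{G},\qquad\Tw(\scA_G^\gr)\cong\DCoh{G},
\end{equation}
by $V\mapsto V\otimes\C[\cN_G]$ and $(V,a)\mapsto V\otimes\cO_{\cN_G}\lan a\ran[a]$. Indeed, these generators are K-projective because $G$ is reductive, and their complexes of morphisms are those of $\scA_G$ and $\scA_G^\gr$. Under \eqref{eqn:coherent}, the forgetful functors agree and $\lan1\ran$ becomes $\lan1\ran[1]$. The functor $\phi\mapsto\phi\otimes\id_U$ induces tensor product with $U$. The functor $\scA_G\to\scA_L$ given by $\phi\mapsto\phi|_{\cN_L}$ induces $(i^G_L)^*$ and $(i^G_L)^*_\mix$.

\subsection{Truncation}

A \emph{pure datum} consists of a dg-functor $\varkappa:\scC_0\to\scC$, an automorphism $\lan1\ran$ of $\scC_0$ with $\varkappa\circ\lan1\ran=\varkappa$, and a set $S$ of objects of $\scC_0$. We require that, for $M,N\in S$ and $n\in\Z$:
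\begin{enumerate}
\item[(P1)] $H^i\scC_0(M,N\lan-n\ran)=0$ for $i<n$;
\item[(P2)] $\varkappa:H^n\scC_0(M,N\lan-n\ran)\to H^n\scC(\varkappa M,\varkappa N)$ is bijective.
\end{enumerate}
Nothing is required in degrees $i>n$. A \emph{morphism} of pure data is a pair of dg-functors which commute with $\varkappa$ and $\lan1\ran$, and which preserve the sets $S$.

To a pure datum we attach the graded category $\scE$ with set of objects $S$ and with $\scE(M,N)=H^\bullet\scC(\varkappa M,\varkappa N)$.

\begin{prop}\label{prop:formality}
Every pure datum gives a commutative diagram of dg-categories
\[
\xymatrix@C=1.5cm{
\scE^\gr\ar[d]&\scB^\gr\ar[l]_-{u^\gr}\ar[r]^-{v_0}\ar[d]&\scC_0\ar[d]^-{\varkappa}\\
\scE&\scB\ar[l]_-{u}\ar[r]^-{v}&\scC,
}
\]
functorial in the datum, whose top row commutes with $\lan1\ran$. On objects, $u$ and $u^\gr$ are the identity, $v(M)=\varkappa M$ and $v_0(M,a)=M\lan a\ran$. The functors $u$, $u^\gr$ and $v$ are quasi-isomorphisms on complexes of morphisms. So is $v_0$, if the groups in {\rm(P1)} also vanish for $i>n$.
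\end{prop}

\begin{proof}
Let $\scB$ have set of objects $S$, and put
\[
\scB(M,N)_n=\tau_{\le n}\,\scC_0(M,N\lan-n\ran).
\]
Here $\tau_{\le n}$ is the subcomplex made of all elements of degree $<n$ and the cocycles of degree $n$. The composite of $f\in\scB(M,N)_n$ and $g\in\scB(N,P)_m$ is $g\lan-n\ran\circ f$. It lies in $\scB(M,P)_{m+n}$ by the Leibniz rule.

For $f\in\scB(M,N)_n$, put $v(f)=\varkappa f$. Let $u(f)$ be the class of $\varkappa f$ if $f$ has cohomological degree $n$, and zero if it has smaller degree. For $f:(M,a)\to(N,b)$, put $v_0(f)=f\lan a\ran$. These are dg-functors. In the case of $u$, the reason is that a composite as above has degree $<m+n$ unless $f$ and $g$ have degrees $n$ and $m$. Commutativity and functoriality are immediate from the formulas.

By (P1), the cohomology of $\scB(M,N)_n$ lies in degree $n$. By (P2), $\varkappa$ identifies it with $H^n\scC(\varkappa M,\varkappa N)$. This proves the assertion for $u^\gr$ and, after summing over $n$, for $u$ and $v$. Under the extra hypothesis, truncation does not change the cohomology, which gives the assertion for $v_0$.
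\end{proof}

\section{Proof of the main results}
\label{sect:proofs}

\subsection{Action of Frobenius}

Let $\Perv^0_G$ be the class of objects isomorphic to finite direct sums of the $\IC^\mix_\la$.

\begin{lem}\label{lem:frobenius}
\begin{enumerate}
\item The class $\Perv^0_G$ is stable under convolution, and $\fR^{G,\Weil}_L$ sends it into $\Perv^0_L$.
\item For $M,N\in\Perv^0_G$, Frobenius acts on $\Hom^n(\varkappa M,\varkappa N)$ by the scalar $p^{n/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a graded Frobenius module \emph{normalized} if $\Fr$ acts by $p^{n/2}$ in each degree $n$. By \cite[Th\'eor\`eme 3.1]{np}, $H^\bullet_c(\fS_\nu,\IC^\mix_\la)$ is normalized. Hence so is $H^\bullet_c(Y,M)$, for $M\in\Perv^0_G$ and any $Y$ as in \eqref{eqn:weights}.

By Proposition \ref{prop:ext}, $\Hom^\bullet(\varkappa M,\varkappa N)$ is a graded Frobenius submodule of $\Hom_\C(H^\bullet(M),H^\bullet(N))$. This gives (2).

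Now let $K$ be a complex over $\F_p$ such that $\varkappa K$ is a perverse object of $\cD_G$. Then
\[
\varkappa K=\bigoplus_\la E_\la\otimes\IC_\la,\qquad E_\la=\Hom(\IC_\la,\varkappa K),
\]
compatibly with Frobenius. If $H^\bullet(K)$ is normalized, then $\Fr$ acts trivially on each $E_\la$, since $H^\bullet(\IC^\mix_\la)$ is normalized and nonzero. A perverse sheaf over $\F_p$ is determined by its pull-back to $\F$ with its Frobenius structure \cite[5.1.2]{bbd}, so in this case $K\in\Perv^0_G$.

We apply this criterion twice. The cohomology of $\fR^{G,\Weil}_L(M)$ is the sum of the modules $H^\bullet_c(Y_n,M)[n]\lan-n\ran$, which are normalized. For $M\star N$, we carry out the construction of \S\ref{ss:fusion} over $\F_p$; see \cite[\S 5.4]{zh}. The sheaves $R^k\pi_*K(M,N)$ are lisse on $\bA^2$. By the K\"unneth formula they are pulled back from $\mathrm{Spec}\,\F_p$ away from the diagonal, hence everywhere. So \eqref{eqn:kunneth} respects Frobenius, and $H^\bullet(M\star N)$ is normalized.
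\end{proof}

\begin{lem}\label{lem:mixed}
\begin{enumerate}
\item For $M,N\in\cD^\mix_G$, the functor $\For$ induces a bijection
\[
\Hom(M,N)\ \simto\ \Hom(\For M,\For N)^\Fr .
\]
\item If two functors $A,B$ with values in $\cD^\mix_G$ satisfy $\iota A\cong\iota B$, then $A\cong B$.
\end{enumerate}
\end{lem}

\begin{proof}
The $n$-th summand in \eqref{eqn:grading} comes from morphisms $\iota M\to\iota N\lan n\ran$ defined over $\F_p$. So $\Fr$ acts on its image in $\Hom(\For M,\For N)$ by $p^{-n/2}$. This proves (1).

Given an isomorphism $\theta:\iota A\to\iota B$, each $\varkappa(\theta_X)$ and its inverse are Frobenius-invariant. By (1) they lift uniquely to morphisms between $A(X)$ and $B(X)$. The lifts are mutually inverse and natural in $X$, because $\For$ is faithful.
\end{proof}

\subsection{Construction of the functors}
\label{ss:data}

For $G$ and each of its standard Levi subgroups, consider the two arrows
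\[
\mathbf W_G=\bigl(\cD^\Weil_G\xrightarrow{\varkappa}\cD_G\bigr),\qquad\mathbf M_G=\bigl(\cD^\mix_G\xrightarrow{\For}\cD_G\bigr),
\]
with their Tate twists and with $S=\Perv^0_G$. Here $\cD_G$ is taken over $\F$. By Lemma \ref{lem:frobenius}(1), we have the following morphisms, all of which preserve $S$:
\begin{equation}\label{eqn:quiver}
\begin{gathered}
\mathbf M_G\xrightarrow{(\iota,\ \id)}\mathbf W_G,\qquad
\mathbf W_G\xrightarrow{(-\star\IC^\mix_\la,\ -\star\IC_\la)}\mathbf W_G,\\
\mathbf W_G\xrightarrow{(\fR^{G,\Weil}_L,\ \fR^G_L)}\mathbf W_L .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:data}
The $\mathbf W_G$, the $\mathbf M_G$ and the morphisms \eqref{eqn:quiver} can be represented, all at once, by pure data and morphisms of pure data. For $\mathbf M_G$, the groups in {\rm(P1)} also vanish for $i>n$.
\end{lem}

\begin{proof}
Let $J$ be the category obtained from the group $\Z$ by adjoining a final object. A strict $J$-diagram of dg-categories is the same as a dg-functor $\varkappa$ together with an automorphism $\lan1\ran$ of its source such that $\varkappa\circ\lan1\ran=\varkappa$.

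The object $\Qlb\lan1\ran$ is invertible, and is trivialized over $\F$. So by (E), each $\mathbf W_G$ is a $J$-diagram in $\mathsf{dgCat}_\infty$. Convolution and hyperbolic localization are composites of the operations listed in (E), hence are morphisms of $J$-diagrams.

Realization is also a morphism in $\mathsf{dgCat}_\infty$ which commutes with $\lan1\ran$. Indeed, applying $\tau_{\le0}$ to the complexes of morphisms between perverse sheaves gives a dg-category quasi-equivalent to their abelian category, and realization is totalization of complexes over it. So $\mathbf M_G$ is a $J$-diagram and $(\iota,\id)$ is a morphism.

Let $Q$ be the free category on the quiver formed by all the arrows \eqref{eqn:quiver}. A diagram indexed by a free category is specified by its values on the generating arrows. We thus have a functor $J\times Q\to\mathsf{dgCat}_\infty$, and by (R) we may assume that it is strict.

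It remains to check (P1) and (P2), which concern only the homotopy categories. For $M,N\in\Perv^0_G$, Lemma \ref{lem:frobenius}(2) shows that $\Fr$ acts on $\Hom^j(\varkappa M,\varkappa N)\lan-n\ran$ by $p^{(j-n)/2}$. Its invariants and coinvariants are therefore zero for $j\ne n$, and are the whole space for $j=n$. The claims follow from \eqref{eqn:ses} for $\mathbf W_G$, and from Lemma \ref{lem:mixed}(1) for $\mathbf M_G$.
\end{proof}

For both $\mathbf W_G$ and $\mathbf M_G$, Proposition \ref{prop:ext} gives an equivalence of graded categories $\scE\simto\scA_G$, defined by $H^\bullet$ on objects and by $\Phi_G$ on morphisms. By Proposition \ref{prop:functors}, the three morphisms in \eqref{eqn:quiver} induce, up to isomorphism, the functors
\begin{equation}\label{eqn:induced}
\phi\mapsto\phi,\qquad\phi\mapsto\phi\otimes\id_{V_\la},\qquad\phi\mapsto\phi|_{\cN_L}.
\end{equation}

Now apply $\Tw$ to the diagram of Proposition \ref{prop:formality}, invert the equivalences induced by $u$ and $u^\gr$, and use \eqref{eqn:coherent}. The bottom row for $\mathbf W_G$, and the top rows for $\mathbf W_G$ and $\mathbf M_G$, give triangulated functors
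\begin{align*}
\Psi_G&:\DGC{G}\to\cD_G,\\
\Psi_G^\Weil&:\DCoh{G}\to\cD_G^\Weil,\\
\Psi_G^\mix&:\DCoh{G}\to\cD_G^\mix .
\end{align*}
By that proposition, $\Psi_G$ and $\Psi^\mix_G$ are fully faithful. Their images contain the generators $\IC_\la$ and $\IC_\la^\mix\lan n\ran$ respectively, so they are equivalences. We define $F_G$ and $F_G^\mix$ to be their quasi-inverses.

\subsection{Proof of the theorems}

Each compatibility now comes from the functoriality in Proposition \ref{prop:formality}, applied to one of the morphisms \eqref{eqn:quiver}, together with \eqref{eqn:induced}.

\begin{proof}[Proof of Theorem {\rm\ref{thm:equivalence}}]
The second morphism gives an isomorphism of functors
\[
\Psi_G(-)\star\IC_\la\ \cong\ \Psi_G(-\otimes V_\la)
\]
for each dominant $\la$. Using the natural decomposition $V=\bigoplus_\la\Hom_G(V_\la,V)\otimes V_\la$, we assemble these into an isomorphism $\Psi_G(X)\star\cS_G(V)\cong\Psi_G(X\otimes V)$ natural in both $X$ and $V$.
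\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:mix}}]
The first morphism gives
\begin{equation}\label{eqn:iota}
\iota\circ\Psi^\mix_G\ \cong\ \Psi_G^\Weil .
\end{equation}
The diagram of Proposition \ref{prop:formality} gives $\varkappa\circ\Psi^\Weil_G\cong\Psi_G\circ\For$. Hence $\For\circ\Psi_G^\mix\cong\Psi_G\circ\For$. The top row of that diagram commutes with $\lan1\ran$, which corresponds to $\lan1\ran[1]$ under \eqref{eqn:coherent}. This gives the formula for twists.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:hl}}]
The third morphism gives
\[
\fR^G_L\circ\Psi_G\cong\Psi_L\circ(i^G_L)^*,\qquad
\fR^{G,\Weil}_L\circ\Psi^\Weil_G\cong\Psi^\Weil_L\circ(i^G_L)^*_\mix .
\]
The first isomorphism is (2). Put $A=\Psi_L^\mix\circ(i^G_L)^*_\mix\circ F_G^\mix$. By \eqref{eqn:iota}, the second isomorphism says that $\fR^{G,\Weil}_L\circ\iota\cong\iota\circ A$. So $A$ is a mixed version of $\fR^G_L$. By Lemma \ref{lem:mixed}(2), every mixed version is isomorphic to $A$. This is (1).
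\end{proof}

\begin{rmk}
We have used Frobenius even for Theorem \ref{thm:equivalence}. In \cite[\S 3.4]{ar}, formality is derived without weights from a map
\[
\phi:\Hom^\bullet(P,P\star\mathcal R)\to\Hom^\bullet(P,\mathcal R),
\]
where $P$ is a minimal projective resolution of $\cS_G(\C)$ and $\mathcal R=\cS_G(\C[G])$. Unless $G$ is a torus, this map is not multiplicative. The projection $\zeta$ of $P$ onto its term $P^{-2}$ has $\phi(\zeta)=0$, whereas $\phi(\xi\zeta)=\phi(\xi)$ for all $\xi$ of degree $2$. That proof must therefore also appeal to weights, through the purity argument recalled in \cite[\S 5.2]{ar}.
\end{rmk}

\end{document}
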